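\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Local tail behavior for random difference equations:\\
Kesten's theorem for densities}
\author{Claude}
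\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the stationary solution of $R_n=M_nR_{n-1}+Q_n$ in $\R^d$, where the
$(M_n,Q_n)$ are i.i.d.\ and compactly supported, and the invertible matrices $M_n$
are strongly irreducible and proximal. Kesten's theorem states that
$t^\kappa\,\Prob(xR>t)\to K(x)$ for unit vectors $x$. We prove its local version.
Suppose that the coefficients depend analytically on finitely many independent
variables with H\"older continuous distribution functions. A single variable on a
Cantor set of arbitrarily small dimension is enough. Then $R$ has a smooth density
$f$, and the density $f_x$ of $xR$ satisfies
\[ \lim_{t\to\infty}t^{\kappa+1}f_x(t)=\kappa K(x), \]
along with the corresponding relations for all derivatives. Moreover,
$t^{\kappa+d}f(t\,\cdot)$ converges with all derivatives if and only if the Zariski
closure of the matrices acts transitively on projective space. We also show, with no
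assumption on the noise, that continuity of the densities $f_x$ already forces their
power law. This gives the local theorem for a class of finitely supported laws in
every dimension.

\medskip\noindent
\emph{Keywords}: random difference equations; local limit theorem; Harris recurrence;
singular noise; sum-product estimates; maximum principle

\smallskip\noindent
\emph{AMS 2020 Subject Classification}: 60H25, 60B15, 60J05, 37H10, 28A80
\end{abstract}

\section{Introduction}

Let $(M_n,Q_n)_{n\ge1}$ be independent copies of a pair $(M,Q)$ consisting of a real
$d\times d$ matrix and a column vector, and consider the random difference equation
(RDE)
\begin{equation}\label{RDE}
R_n=M_nR_{n-1}+Q_n,\qquad n\ge1 .
\end{equation}
Put $\Pi_n:=M_1\cdots M_n$ and
\[ \beta:=\lim_{n\to\infty}n^{-1}\E\log\|\Pi_n\|,\qquad
\varrho(s):=\lim_{n\to\infty}(\E\|\Pi_n\|^s)^{1/n}. \]
We work under the following standard conditions.
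\begin{itemize}
\item[(A1)] $(M,Q)$ takes values in a compact subset of $GL(d,\R)\times\R^d$.
\item[(A2)] The semigroup generated by $\supp M$ preserves no finite union of nonzero
proper subspaces, and it contains a proximal matrix, that is, one with a unique and
algebraically simple eigenvalue of maximal modulus. If $d=1$, then $\log|M|$ is
nonarithmetic.
\item[(A3)] $\beta<0$, and $\varrho(\kappa)=1$ for some $\kappa>0$.
\item[(A4)] No $v\in\R^d$ satisfies $Mv+Q=v$ almost surely.
\end{itemize}
The stationary law of \eqref{RDE} is then that of $R:=\sum_{n\ge1}\Pi_{n-1}Q_n$.
Kesten's theorem, in the form proved by Guivarc'h and Le Page
\cite[Theorem C]{GL}, says that
\begin{equation}\label{vague}
t^\kappa\,\Prob(R/t\in\cdot)\ \to\ \Lambda\quad\text{vaguely on }\R^d\setminus\{0\}
\text{ as }t\to\infty .
\end{equation}
Here $\Lambda\ne0$ is a Radon measure with $\Lambda(tB)=t^{-\kappa}\Lambda(B)$. It is
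carried by the cone over the limit set, which is the unique minimal closed subset of
projective space invariant under $\supp M$.

Summation over dyadic annuli gives $\Prob(|R|>t)\le Ct^{-\kappa}$. By homogeneity,
$\Lambda$ charges no hyperplane that avoids the origin. Hence, uniformly on the sphere
$S$ of unit row vectors,
\begin{equation}\label{Kesten}
\lim_{t\to\infty}t^\kappa\,\Prob(xR>t)=K(x):=\Lambda(\{y:xy>1\}).
\end{equation}
The function $K$ is continuous, and it is everywhere positive unless $\supp M$
preserves a proper convex cone.

The question of this article is whether \eqref{vague} and \eqref{Kesten} may be
differentiated, so that the power law holds pointwise for densities. Our main result
answers it under the following condition.
\begin{itemize}
\item[(A5)] $(M,Q)=g(U)$, where $g:\cO\to GL(d,\R)\times\R^d$ is real analytic on a
connected open set $\cO\subset\R^p$. The vector $U=(U^1,\dots,U^p)$ has compact support
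in $\cO$ and independent coordinates, and there are $\alpha\in(0,1]$ and $C_0$ such that
$\Prob(U^i\in I)\le C_0|I|^\alpha$ for all $i$ and all intervals $I$.
\end{itemize}
The case $p=1$ is allowed and $\alpha$ may be arbitrarily small. Let
$G\subset GL(d,\R)$ be the Zariski closure of the group generated by $\supp M$.

\begin{theorem}\label{main}
Suppose (A1)--(A5).
\begin{itemize}
\item[(a)] $R$ has a density $f\in C^\infty(\R^d)$. There are $C$ and $\vartheta<1$ such that
\[ \|\Prob(R_n\in\cdot\mid R_0=y)-\Prob(R\in\cdot)\|_{TV}\le C(1+|y|)\vartheta^n \]
for all $y$ and $n$. In particular, $(R_n)$ is an aperiodic positive Harris chain.
\item[(b)] For each $x\in S$, the variable $xR$ has a density $f_x\in C^\infty(\R)$. For
every $j\ge0$, uniformly in $x\in S$,
\begin{equation}\label{local}
\lim_{t\to\infty}t^{\kappa+1+j}f_x^{(j)}(t)
=(-1)^j\kappa(\kappa+1)\cdots(\kappa+j)\,K(x).
\end{equation}
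\item[(c)] Let $d\ge2$. If $G$ acts transitively on projective space, then $\Lambda$ has
a smooth density $f_\infty$ and
\begin{equation}\label{vector}
\lim_{t\to\infty}t^{\kappa+d}f(ty)=f_\infty(y)
\end{equation}
locally uniformly on $\R^d\setminus\{0\}$, together with all derivatives in $y$.
Otherwise $\Lambda$ is singular, and $t^{\kappa+d}f(t\,\cdot)$ does not converge even
in $L^1_{loc}(\R^d\setminus\{0\})$.
\end{itemize}
\end{theorem}

Part (b) rests on a second theorem, which does not use (A5). It says that regularity
at finite distance carries over to infinity. No bound or decay is assumed.

\begin{theorem}\label{transfer}
Suppose (A1)--(A4) and let $k\ge0$. Assume that each $xR$, $x\in S$, has a density
$f_x$, and that $f_x^{(j)}(t)$ exists and is continuous on $S\times\R$ for $j\le k$.
Then \eqref{local} holds for all $j\le k$, uniformly in $x$.
\end{theorem}

This applies to systems of finitely many affine maps as well.

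\begin{corollary}\label{finite}
Suppose (A1)--(A4) with $\kappa>d-1$, and let $mM$ have integer entries a.s.\ for some
integer $m\ge2$. Let $Q=Q'+\eps(D+D')$, where $\eps>0$, the variables $(M,Q')$, $D$,
$D'$ are independent, and $D,D'$ are uniform on $\{0,\dots,m-1\}^d$. Then each $xR$ has
a continuous density, and $t^{\kappa+1}f_x(t)\to\kappa K(x)$ uniformly on $S$.
\end{corollary}

\begin{remark}
Relation \eqref{Kesten} is due to Kesten \cite{Ke} for nonnegative matrices and to
Le Page \cite{LP} for invertible ones; see Goldie \cite{Go} for $d=1$. Alsmeyer and
Mentemeier \cite{AM} derived it by regeneration, assuming that the law of some $\Pi_n$
dominates a multiple of Lebesgue measure on a ball. These results and \cite{GL} concern
sets whose size is comparable to their distance from the origin. Asymptotics of
densities are known for exponential functionals of real L\'evy processes (Patie and
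Savov \cite{PS}) and for Poisson kernels of diffusions with a one-parameter group of
dilations (Buraczewski, Damek and Hulanicki \cite{BDH}). For noncommuting matrices we
know of no earlier result like \eqref{vector}, even when $U$ has a smooth density.
Regularity of the marginals of uniformly contracting systems is studied in \cite{ARW}.
\end{remark}

\begin{remark}
The transitivity in (c) holds whenever $G\supset SL(d,\R)$, for instance when the
entries of $M$ are independent with H\"older continuous distribution functions. For an
example with $p=1$, let
\[ M=c\begin{pmatrix}U&-1\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}1\\0\end{pmatrix}, \]
where $U$ has a Cantor distribution and $c>0$ is slightly below the value at which
$\beta=0$. Here $G\supset SL(2,\R)$, so \eqref{local} and \eqref{vector} hold. Yet
$\det\Pi_n$ is constant, so the density condition of \cite{AM} fails for every $n$.
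\end{remark}

\begin{remark}
Some condition beyond (A1)--(A4) is needed. If $(M,Q)$ has finite support and Shannon
entropy less than $|\beta|$, the usual covering argument puts $R$ on a set of Hausdorff
dimension less than one, and no marginal has a density. We do not treat unbounded
coefficients, and we do not decide which finitely supported laws satisfy the hypothesis
of Theorem \ref{transfer}.
\end{remark}

\begin{remark}
The use of sum-product estimates to bound averaging operators on Lie groups goes back to
Bourgain and Gamburd \cite{BG}. For perfect groups, Benoist and de Saxc\'e \cite{BS}
showed that measures of almost full dimension have smooth convolution powers, and He and
de Saxc\'e \cite{HS} proved a product theorem. The groups met here need not be perfect,
and we require an estimate that is uniform at infinity. We therefore prove what we need
(Proposition \ref{smoothing}) directly, by a noncommutative form of van der Corput
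differencing. It reduces the problem to Bourgain's theorem on products of real random
variables \cite{Bo,OSS}. The dual chain used for Theorem \ref{transfer} also appears in
\cite{GL}.
\end{remark}

Section \ref{sec:noncon} draws the consequences of (A5), and Section \ref{sec:Lie}
identifies the directions in which the RDE smooths. The smoothing estimate is proved in
Section \ref{sec:smooth}. Section \ref{sec:transfer} can be read on its own and contains
the proofs of Theorem \ref{transfer} and Corollary \ref{finite}. Theorem \ref{main} is
proved in Sections \ref{sec:ab} and \ref{sec:c}.

Constants $C,c>0$ may change from line to line. Besides \eqref{vague}, we use the
following part of \cite[Theorem A]{GL}, applied to $M^\top$ (it is obvious for $d=1$).
The function $\varrho$ is strictly convex, so that $\varrho<1$ on $(0,\kappa)$ and
$\varrho>1$ on $(\kappa,\infty)$. For each $s>0$ there is a positive continuous function
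$e_s$ on the nonzero row vectors such that
\begin{equation}\label{eigen}
e_s(ax)=|a|^se_s(x),\qquad \E\,e_s(xM)=\varrho(s)\,e_s(x).
\end{equation}

\section{Nonconcentration: Implications of (A5)}\label{sec:noncon}

After an affine change of parameters we may assume $\supp U\subset[0,1)^p$. Let
$U_1,U_2,\dots$ be independent copies of $U$. The first lemma is a sublevel estimate,
proved by the method of Carbery, Christ and Wright \cite{CCW}.

\begin{lemma}\label{sublevel}
Let $Z$ be an analytic map from $\cO^n$ to a finite-dimensional space, and let $\zeta_0$
be a linear form with $\zeta_0\circ Z\not\equiv0$. Then there are $C,c>0$ and a bounded
neighborhood $\Omega$ of $\zeta_0$ such that
\[ \Prob\big(|\zeta(Z(U_1,\dots,U_n))|\le\eta\big)\le C\eta^c
\qquad(\zeta\in\Omega,\ \eta>0). \]
\end{lemma}

\begin{proof}
At each point of the connected set $\cO^n$, some derivative of $\zeta_0\circ Z$ is
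nonzero. By compactness, it suffices to work in a box $B$ on which
$|\partial^\nu(\zeta\circ Z)|\ge c$ for one multi-index $\nu$ and all $\zeta$ near
$\zeta_0$. The case $\nu=0$ is trivial.

Let $P$ be the probability of $E:=B\cap\{|\zeta\circ Z|\le\eta\}$. For each $l\le np$,
take $\nu_l+1$ independent copies of the $l$-th coordinate. They span a grid of
$q=\prod_l(\nu_l+1)$ points. By Jensen's inequality, applied once for each coordinate,
the whole grid lies in $E$ with probability at least $P^q$.

Suppose that this happens, and that the copies of each coordinate are
$\sigma$-separated. The divided difference of $\zeta\circ Z$ over the grid is at most
$q\eta\sigma^{-|\nu|}$ in modulus. It is also an average of
$\partial^\nu(\zeta\circ Z)/\nu!$ over $B$. Hence $\sigma\le C\eta^{1/|\nu|}$. So two
copies of some coordinate lie within $C\eta^{1/|\nu|}$ of each other, and (A5) gives
$P^q\le C\eta^{\alpha/|\nu|}$.
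\end{proof}

A H\"older measure may look like a point mass over long ranges of scales. The next lemma
finds scales at which it does not, with their product prescribed in advance.

\begin{lemma}\label{scales}
Let $r\ge8/\alpha$, $L\ge1$ and $N\ge8r(L+2)/\alpha$ be integers. Let $V_1,\dots,V_r$ be
independent, each distributed like some $U^i$. For every large integer $b$, the cube
$[0,1)^r$ splits into a set of probability at most $C/b$ and finitely many product sets
$E_1\times\dots\times E_r$, called good cells, as follows. For each good cell there are
integers $k_j>L$ with
\[ N\le k_1+\dots+k_r\le N+r \]
such that $E_j$ lies in an interval of length $b^{-k_j}$ and
\begin{equation}\label{relative}
\Prob\big(|V_j-a|\le\eta\,b^{-k_j}\,\big|\,V_j\in E_j\big)\le3b^3\eta^{\alpha/2}
\qquad(a\in\R,\ \eta\ge b^{-L}).
\end{equation}
The constant $C$ does not depend on $b$.
\end{lemma}

\begin{proof}
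Put $N':=N+r+L$ and let $b\ge C_0$.

\emph{Types.} Let $\mu$ be the law of one of the $V_j$, and let $I_k(v)$ be the $b$-adic
interval of length $b^{-k}$ containing $v$. Discard all $v$ for which
$\mu(I_{k+1}(v))<b^{-2}\mu(I_k(v))$ for some $k<N'$. Their total mass is at most
$N'/b$. The type of a remaining point is the sequence
$\ell_k:=\lfloor-\log_b\mu(I_k(v))\rfloor$, $k\le N'$, continued by
$\ell_{k+1}:=\ell_k+1$ for $k\ge N'$. We have
\[ \ell_0=0,\qquad 0\le\ell_{k+1}-\ell_k\le2,\qquad \ell_k\ge\alpha k-2 . \]
In particular there are at most $3^{N'}$ types. For a given type let
\[ \cK:=\{k\ge0:\ \ell_{k+i}-\ell_k\ge\alpha i/2\ \text{ for all }i\ge0\}. \]
For $i=0,1,\dots$, consider the last $k$ with $\ell_k-\alpha k/2\le2i$. It belongs to
$\cK$, increases strictly with $i$, and is at most $4(i+1)/\alpha$. Thus
\begin{equation}\label{density}
\#(\cK\cap[0,s])\ge\alpha s/4-1\qquad(s\ge0).
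\end{equation}

\emph{Choice of the $k_j$.} Fix a type for each $V_j$, with associated set $\cK_j$. Let
$a_j$ be the largest integer $a\ge L$ with $\#(\cK_j\cap(L,a])\le\alpha(a-L)/8$. By
\eqref{density}, $a_j\le8(L+2)/\alpha$, so that $\sum_ja_j\le N$. By maximality, the set
\[ A_j:=\{0\}\cup\{s\ge1:a_j+s\in\cK_j\} \]
satisfies $\#(A_j\cap[1,s])>\alpha s/8$ for all $s\ge1$. It therefore contains $1$ and
has Schnirelmann density at least $\alpha/8$.

By Mann's theorem \cite{Ma}, if sets of nonnegative integers contain $0$ and their
Schnirelmann densities add up to at least one, then their sumset contains every
nonnegative integer. So we may write $N-\sum_ja_j=\sum_js_j$ with $s_j\in A_j$. Then
$k_j:=a_j+\max(s_j,1)$ belongs to $\cK_j$, and the stated inequalities hold.

\emph{Cells.} For these types, let $E_j$ be the set of points of the chosen type in a
$b$-adic interval $I_j$ of length $b^{-k_j}$. Call $E_1\times\dots\times E_r$ good if
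$\Prob(V_j\in E_j)\ge b^{-1}\Prob(V_j\in I_j)>0$ for all $j$. For each choice of types,
the other cells have total mass at most $r/b$.

In a good cell, let $0\le i\le L$. A $b$-adic interval of length $b^{-k_j-i}$ has
conditional probability at most
$b^{2+\ell_{k_j}-\ell_{k_j+i}}\le b^{2-\alpha i/2}$. If $b^{-i-1}<\eta\le b^{-i}$, three
such intervals cover the interval in \eqref{relative}, and \eqref{relative} follows.
\end{proof}

Finally, we quote Bourgain's theorem on multiplicative convolutions \cite{Bo}, in the
version for different factors due to Orponen, de Saxc\'e and Shmerkin \cite{OSS}.

\begin{theorem}\label{Bourgain}
Let $r>4/\alpha$. There are $C,\tau>0$ with the following property. Let $A\ge1$ and
$|\omega|\ge1$, and let $s_1,\dots,s_r$ be independent variables in $[-1,1]$ with
$\Prob(|s_j-a|\le\eta)\le A\eta^{\alpha/2}$ for all $a\in\R$ and $\eta\ge1/|\omega|$.
Then
\[ |\E\,e^{i\omega s_1\cdots s_r}|\le CA|\omega|^{-\tau}. \]
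\end{theorem}

The main theorem of \cite{OSS} gives power decay when the $\alpha/4$-energies of the
laws, smoothed at scale $2\pi/|\omega|$, are bounded by a small power of $|\omega|$. Our
hypothesis bounds these energies by $CA$. If $CA$ exceeds that power, the inequality
above is trivial for small enough $\tau$.

\section{The Lie algebra of the RDE}\label{sec:Lie}

We regard $g(u)=(M(u),Q(u))$ as an element of the affine group, written as a group of
$(d+1)\times(d+1)$ matrices. Its Lie algebra consists of pairs $(A,q)$, that is, of
vector fields $y\mapsto Ay+q$, with bracket
\[ [(A,q),(A',q')]=([A,A'],\,Aq'-A'q). \]
Put $X_i(u):=\partial_ig(u)\,g(u)^{-1}$ for $1\le i\le p$. Then
\begin{equation}\label{dAd}
\partial_i\Ad(g(u))Z=[X_i(u),\Ad(g(u))Z].
\end{equation}

A \emph{pattern} is a sequence $\iota=(i_1,\dots,i_n)$ in $\{0,\dots,p\}$ with
$i_1\ne0$. Its \emph{order} is the number of nonzero entries. We define the analytic map
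$Z_\iota(u_1,\dots,u_n):=Z_n$ by $Z_1:=X_{i_1}(u_1)$ and
\[ Z_j:=\begin{cases}\Ad(g(u_j))Z_{j-1},& i_j=0,\\
[X_{i_j}(u_j),\Ad(g(u_j))Z_{j-1}],& i_j\ne0.\end{cases} \]
Let $\fw_r$ be the linear span of all values of all $Z_\iota$ of order $r$.

Appending a zero to a pattern shows that $\Ad(g(u))$ maps $\fw_r$ into itself, hence
onto itself. By \eqref{dAd}, $[X_i(u),\fw_r]\subset\fw_r$. Now $\fw_1$ is the smallest
subspace that is invariant under all $\Ad(g(u))$ and contains all $X_i(u)$. Likewise,
$\fw_{r+1}$ is the smallest invariant subspace containing all $[X_i(u),\fw_r]$.
Therefore
\[ \fw_{r+1}=[\fw_1,\fw_r]\subset\fw_r . \]
So $\fw_1$ is a Lie algebra and $(\fw_r)$ is its lower central series. This series is
eventually constant, and we denote its final value by $\fw$.

\begin{lemma}\label{Lie}
Suppose (A1)--(A5).
\begin{itemize}
\item[(i)] $\fw$ contains all translations $(0,q)$.
\item[(ii)] Let $d\ge2$, let $\fg$ be the Lie algebra of $G$, and put $\fs:=[\fg,\fg]$.
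Then $(A,0)\in\fw$ for all $A\in\fs$. If $G$ is transitive on projective space, then
$\fs y=\R^d$ for all $y\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\fl$ be the Lie algebra of linear parts of $\fw_1$. By (A2), $M(u)$ is not
constant, so $\fl\ne0$. The matrices $M(u)$ normalize $\fl$ and act irreducibly. Hence
$\fl\R^d=\R^d$, the elements of $\fl$ have no common kernel, and $\R^d$ is the sum of its
simple $\fl$-submodules. In particular $\fl$ is reductive.

The translations in $\fw_1$ form a subspace invariant under all $M(u)$. If it is $\R^d$,
then $\fl\R^d=\R^d$ shows by induction that every $\fw_r$ contains $\R^d$, as claimed.

Otherwise this subspace is zero, and $\fw_1=\{(A,q(A)):A\in\fl\}$ for a $1$-cocycle $q$.
The cohomology of a reductive Lie algebra with values in a finite-dimensional semisimple
module without invariant vectors vanishes \cite[Theorem 10]{HoS}. Thus $q(A)=-Av$ for
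some $v$, and $v$ is the only common zero of the vector fields in $\fw_1$. Since $g(u)$
normalizes $\fw_1$, it fixes $v$. This contradicts (A4).

(ii) By (A2), the identity component of $G$ acts irreducibly and contains a proximal
matrix. So $\fg$ is reductive. A central element of $\fg$ preserves the dominant
eigenline of that matrix. It thus has a real eigenvalue, and is scalar by irreducibility.
Hence $\fs$ is semisimple and $\fg\subset\fs\oplus\R I$.

By Lemma \ref{sublevel}, an analytic function that vanishes a.s.\ at $U$ vanishes on
$\cO$. Therefore $M(\cO)\subset G$, and $\fl$ is an $\Ad(G)$-invariant ideal of $\fg$.
By \eqref{dAd}, the action of $\Ad(M(u))$ on $\fg/\fl$ does not depend on $u$. So $G$
acts on $\fg/\fl$ through a commutative group, which gives
$\fs=[\fs,\fs]\subset\fl$. It follows that $\fs$ lies in the linear part of every
$\fw_r$. Together with (i), this proves the first claim.

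If $G$ is transitive, then $\fs y+\R y=\R^d$ for all $y\ne0$. The hyperbolic Jordan
component of a proximal element of $G$ has the form $e^A$, where $A\in\fg$ has real
eigenvalues and the largest is simple. The traceless part of $A$ lies in $\fs$ and
multiplies the corresponding eigenvector $y_0$ by a positive number. Thus
$y_0\in\fs y_0$. Conjugating by $G$, we get $y\in\fs y$ for all $y\ne0$.
\end{proof}

\section{Commutators and smoothing}\label{sec:smooth}

Let $\pi$ be the unitary representation of the affine group on $L^2(\R^d)$, given by
$\pi(g)F:=|\det A|^{-1/2}F\circ g^{-1}$ for $g=(A,q)$. The operator
\[ T:=\E\big[|\det M|^{-1/2}\pi(g(U))\big] \]
maps the density of $R_0$ to that of $R_1$. In this section $\|\cdot\|$ is the norm, or
the operator norm, of $L^2(\R^d)$. We fix a Euclidean norm on the Lie algebra.

\begin{proposition}\label{smoothing}
There are $n\ge1$, $\eps\in(0,1)$ and $C$ such that
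\[ \|(\pi(e^X)-1)T^n\|\le C|X|^\eps\qquad\text{for all }X\in\fw . \]
\end{proposition}

\subsection{Frequencies along $\fw$}

Let $D:=\dim\fw$. For a Schwartz function $\psi$ on $\fw$ and $\lambda\ge1$, put
\[ \psi_\lambda(X):=\lambda^D\psi(\lambda X),\qquad
\pi[\psi]:=\int_\fw\psi(X)\,\pi(e^X)\,dX . \]
Clearly $\|\pi[\psi]\|\le\|\psi\|_{L^1}$.

\begin{lemma}\label{shift}
For all sufficiently small $Y\in\fw$ and all $\lambda\ge1$,
\[ \big\|\pi(e^Y)\pi[\psi_\lambda]-\pi[\psi_\lambda(\cdot-Y)]\big\|
\le C_\psi\,(|Y|+\lambda^{-1}). \]
\end{lemma}

\begin{proof}
On a small fixed ball around $0$ in $\fw$, define $\Theta(X):=\log(e^Ye^X)-Y$. Then
$\Theta(0)=0$ and $\Theta'=I+O(|Y|)$. So $\Theta$ is a diffeomorphism onto a set
containing the ball of half the radius, and $|\Theta(X)-X|\le C|Y||X|$.

Up to errors $O(\lambda^{-1})$ from the tails of $\psi_\lambda$, the two operators are
the integrals over this ball of $\pi(e^{Y+\Theta(X)})$ against $\psi_\lambda(X)$ and
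against $\psi_\lambda(\Theta(X))\det\Theta'(X)$. These two functions differ by at most
$C|Y|\lambda^D(1+\lambda|X|)^{-D-1}$, whose integral is $O(|Y|)$.
\end{proof}

\begin{lemma}\label{key}
Each nonzero $\zeta_0\in\fw^*$ has a neighborhood $\Omega$ for which there are $n\ge1$
and $\eps>0$ such that
\[ \|(T^n)^*\pi[\psi_\lambda]\|\le C_\psi\lambda^{-\eps}\qquad(\lambda\ge1) \]
whenever $\widehat\psi\in C_c^\infty(\Omega)$.
\end{lemma}

We prove this lemma in the next subsection.

\begin{proof}[Proof of Proposition \ref{smoothing}]
Choose a real even function $\phi$ on $\fw$ such that $\widehat\phi\in C_c^\infty$ equals
one near zero. The operators $\pi[\phi_\lambda]$ are self-adjoint and tend strongly to
the identity as $\lambda\to\infty$. The Fourier transform of $\phi_2-\phi$ has compact
support away from zero.

The bound of Lemma \ref{key} persists when $n$ is increased, since $T$ is bounded. A
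finite partition of unity therefore gives $n$ and $\eps\in(0,1)$ with
$\|\pi[\phi_{2\lambda}-\phi_\lambda]T^n\|\le C\lambda^{-\eps}$. Summing over
$\lambda,2\lambda,4\lambda,\dots$, we obtain
\[ \|(1-\pi[\phi_\lambda])T^n\|\le C\lambda^{-\eps}. \]
For small $X$, Lemma \ref{shift} gives
$\|(\pi(e^X)-1)\pi[\phi_\lambda]\|\le C(\lambda|X|+\lambda^{-1})$. The choice
$\lambda=|X|^{-1/2}$ proves the assertion with exponent $\eps/2$. For $X$ bounded away
from zero there is nothing to prove.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

\emph{Step 1: Parameters.} Fix $r\ge8/\alpha$ with $\fw_r=\fw$. There is a pattern
$\iota=(i_1,\dots,i_n)$ of order $r$ with $\zeta_0\circ Z_\iota\not\equiv0$. Take $\Omega$
from Lemma \ref{sublevel} and $\tau$ from Theorem \ref{Bourgain}. Fix integers
\[ L\ge r+2+4/\tau,\qquad N\ge8r(L+2)/\alpha . \]
We may assume that $\|\psi\|_{L^1}\le1$ and that $\lambda$ is large. Put
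$b:=\lfloor\lambda^{1/(N+L-1)}\rfloor$. All constants below are independent of $\lambda$.

Let $J:=\{j:i_j\ne0\}$, and apply Lemma \ref{scales} to the $r$ variables
$V_j:=U_j^{i_j}$, $j\in J$. Let $\cG$ be the $\sigma$-field generated by the resulting
partition and by all other coordinates of $U_1,\dots,U_n$. On a good cell, the $V_j$ are
conditionally independent given $\cG$, and $\delta:=b^{-\sum_jk_j}$ satisfies
\begin{equation}\label{window}
b^{L-1-r}\le\lambda\delta\le Cb^{L-1}.
\end{equation}

Let $(V'_j)_{j\in J}$ be a conditionally independent copy of $(V_j)_{j\in J}$ given
$\cG$. Write $g_j:=g(U_j)$. For $j\in J$, let $g_j'$ be the same element with $V_j$
replaced by $V_j'$. On a good cell define $\gamma_1:=g_1(g_1')^{-1}$ and, for $j\ge2$,
\[ \gamma_j:=\begin{cases}g_j\gamma_{j-1}g_j^{-1},& j\notin J,\\
\big(g_j\gamma_{j-1}g_j^{-1}\big)\big(g'_j\gamma_{j-1}(g'_j)^{-1}\big)^{-1},& j\in J.
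\end{cases} \]
Outside the good cells, let $\gamma_n$ be the identity. Put $B:=\E\,\pi(\gamma_n)$.

\medskip
\emph{Step 2: Differencing.} We claim that $0\le B\le1$, and that for $\|F\|\le1$
\begin{equation}\label{CS}
\|(T^n)^*F\|\le C\langle BF,F\rangle^{2^{-r}}+C/b .
\end{equation}
Work on a good cell, and write $\E'$ for conditional expectation given $\cG$. Put
\[ A:=\E'\pi(g_n\cdots g_1),\qquad F_j:=\pi(g_n\cdots g_{j+1})^{-1}F,\qquad
a_j:=\E'\langle\pi(\gamma_j)F_j,F_j\rangle . \]
Given $\cG$, the variables $F_j$ and $\gamma_j$ are independent. With
$A_1:=\E'\pi(g_1)$ we have $A_1A_1^*=\E'\pi(\gamma_1)$, so that
\[ \|A^*F\|^2=\|\E'A_1^*F_1\|^2\le\E'\|A_1^*F_1\|^2=a_1 . \]
If $j\notin J$, then $a_j=a_{j-1}$. If $j\in J$ and $j\ge2$, put
$A_j:=\E'[\pi(g_j\gamma_{j-1}g_j^{-1})\mid\gamma_{j-1}]$. Then
$A_jA_j^*=\E'[\pi(\gamma_j)\mid\gamma_{j-1}]$, and the Cauchy--Schwarz inequality gives
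\[ a_{j-1}^2=|\E'\langle A_jF_j,F_j\rangle|^2\le\E'\|A_j^*F_j\|^2=a_j . \]
Altogether $\|A^*F\|^{2^r}\le\E'\langle\pi(\gamma_n)F,F\rangle$. This inequality holds
trivially outside the good cells. Taking expectations, we see that $B\ge0$ and
$\E\|A^*F\|\le\langle BF,F\rangle^{2^{-r}}$. Also $\|B\|\le1$, as $B$ is an average of
unitary operators.

The operator $T^n$ is the expectation of $\pi(g_n\cdots g_1)$ times the bounded weight
$\prod_j|\det M(U_j)|^{-1/2}$. On good cells, this weight is within $O(b^{-L})$ of its
conditional expectation. The remaining event has probability $O(1/b)$. This proves
\eqref{CS}.

\medskip
\emph{Step 3: The leading term.} On a good cell, we claim that $\gamma_j=e^{Y_j}$ with
\begin{equation}\label{leading}
Y_j\in\fw_{\#(J\cap[1,j])},\qquad
Y_j=\prod_{l\in J,\ l\le j}(V_l-V_l')\cdot\big(Z_j(U_1,\dots,U_j)+O(b^{-L})\big).
\end{equation}
Recall that $|V_l-V_l'|\le b^{-L}$. As the coordinate $i_1$ moves from $V_1'$ to $V_1$,
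the curve $g(u)(g_1')^{-1}$ runs from the identity to $\gamma_1$. Its right logarithmic
derivative is $X_{i_1}(u)\in\fw_1$. This gives \eqref{leading} for $j=1$. The step from
$j-1$ to $j\notin J$ is immediate.

For $j\in J$, let $Y_{j-1}\in\fw_l$, and put $W:=\Ad(g_j)Y_{j-1}$ and
$W':=\Ad(g_j')Y_{j-1}$. By \eqref{dAd},
\[ W-W'=\int_{V_j'}^{V_j}[X_{i_j}(u),\Ad(g(u))Y_{j-1}]\,du^{i_j}\ \in\ \fw_{l+1}. \]
The Campbell--Hausdorff formula gives
\[ Y_j=\log(e^We^{-W'})=W-W'+O\big((|W|+|W'|)\,|W-W'|\big), \]
with remainder in $[\fw_l,\fw_l]\subset\fw_{l+1}$. This proves \eqref{leading}.

Put $Y:=Y_n\in\fw$ on the good cells and $Y:=0$ elsewhere. Then $B=\E\,\pi(e^Y)$, and
$\lambda|Y|\le Cb^{L-1}$ by \eqref{window}.

\medskip
\emph{Step 4: Cancellation.} We show that, for some $c>0$,
\begin{equation}\label{decay}
|\E\,e^{i\lambda\zeta(Y)}|\le Cb^{-c}\qquad(\zeta\in\Omega).
\end{equation}
On a good cell, put $s_j:=b^{k_j}(V_j-V_j')\in[-1,1]$ and
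$Z^\circ:=\E'Z_\iota(U_1,\dots,U_n)$. Then
$Z^\circ=Z_\iota(U_1,\dots,U_n)+O(b^{-L})$. By \eqref{window} and \eqref{leading},
\[ \lambda\zeta(Y)=\omega\prod_{j\in J}s_j+O(1/b),\qquad
\omega:=\lambda\delta\,\zeta(Z^\circ), \]
and $\omega$ is $\cG$-measurable. By Lemmas \ref{sublevel} and \ref{scales}, outside an
event of probability $O(b^{-c})$ we are on a good cell with $|\zeta(Z^\circ)|\ge1/b$.
There $b^{4/\tau}\le|\omega|\le b^L$.

By \eqref{relative}, the $s_j$ satisfy the hypothesis of Theorem \ref{Bourgain}
conditionally on $\cG$, with constant $3b^3$. So
$|\E'e^{i\omega\prod s_j}|\le Cb^3b^{-4}$, and \eqref{decay} follows.

\medskip
\emph{Step 5: Conclusion.} Fix an integer $m$ with $cm\ge LD+1$, where $c$ is the
exponent in \eqref{decay}. Let $Y^{(1)},\dots,Y^{(m)}$ be independent copies of $Y$, with
sum $\Sigma$. Then $B^m=\E\,\pi(e^{\widetilde Y})$, where
\[ \widetilde Y:=\log\big(e^{Y^{(1)}}\cdots e^{Y^{(m)}}\big)
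=\Sigma+O(b^{2L-2}\lambda^{-2}). \]
Since $\lambda\ge b^{2L}$, Lemma \ref{shift} yields
\[ \|B^m\pi[\psi_\lambda]\|\le\|\Psi\|_{L^1}+C/b,\qquad
\Psi:=\E\,\psi(\cdot-\lambda\Sigma). \]
Fourier inversion and \eqref{decay} give $\|\Psi\|_\infty\le Cb^{-cm}$. For large $b$ we
have $\lambda|\Sigma|\le b^L$, so the integral of $|\Psi|$ over $\{|X|>2b^L\}$ is
$O(1/b)$. Hence
\[ \|\Psi\|_{L^1}\le Cb^{LD-cm}+C/b\le C/b . \]

Now let $F=\pi[\psi_\lambda]F_0$ with $\|F_0\|\le1$, so that $\|F\|\le1$. As $B\ge0$, the
spectral theorem and Jensen's inequality give
\[ \langle BF,F\rangle^m\le\langle B^mF,F\rangle\le C/b . \]
Inserting this in \eqref{CS}, we find
$\|(T^n)^*\pi[\psi_\lambda]\|\le Cb^{-1/(2^rm)}$. Since $b$ is comparable to a fixed
power of $\lambda$, the lemma is proved. \qed

\section{Proof of Theorem \ref{transfer}: A maximum principle for the dual chain}
\label{sec:transfer}

In this section only (A1)--(A4) are assumed.

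\subsection{The maximum principle}

Consider pairs $(x,t)$ of a nonzero row vector and a real number. The dual chain is
\[ (x_n,t_n):=(x_{n-1}M_n,\ t_{n-1}-x_{n-1}Q_n). \]
We call $\Phi$ \emph{harmonic} if $\Phi(x,t)=\E\,\Phi(xM,t-xQ)$ for all $(x,t)$. This
property is preserved by translations in $t$. For $t>0$ put
\[ w_j(x,t):=|x|^\kappa t^{-\kappa-j}. \]
The tail function $\bar F(x,t):=\Prob(xR>t)$ is harmonic, and $\bar F\le Cw_0$.

Let $c_1\ge1$ be a bound for $\|M\|$ and $|Q|$. For $L\ge2c_1$ and $h>0$ define
\[ \cD:=\{t>L|x|,\ t>Lh\},\qquad \cD^+:=\{t\ge L|x|/(2c_1),\ t\ge Lh/2\}. \]
One step of the chain leads from $\cD$ into $\cD^+$.

\begin{lemma}\label{maximum}
Given $k$, there are $L\ge2(k+1)$ and $C$ such that the following holds for all $h>0$.
Let $\Phi$ be harmonic, with $\Phi/w_0$ bounded on $\cD^+$, and let
$a_0,\dots,a_{k+2}\ge0$. If $|\Phi|\le\sum_ja_jw_j$ on $\cD^+\setminus\cD$, then
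$|\Phi|\le C\sum_ja_jw_j$ on $\cD$.
\end{lemma}

\begin{proof}
For $j\le k+2$ and a constant $B$ to be chosen, put
\[ v_j(x,t):=e_\kappa(x)\,t^{-\kappa-j}-B\,e_{\kappa+1}(x)\,t^{-\kappa-j-1}. \]
For fixed $a$ and $t\ge2c_1|x|$ we have $(t-xQ)^{-a}=t^{-a}(1+O(|x|/t))$. By
\eqref{eigen}, there is a constant $C_1$, independent of $B$, $L$ and $h$, such that on
$\cD$
\[ \E\,v_j(xM,t-xQ)\le e_\kappa(x)\,t^{-\kappa-j}
+\big(C_1-B\varrho(\kappa+1)(1-C_1/L)\big)\,e_{\kappa+1}(x)\,t^{-\kappa-j-1}. \]
Write $\varrho(\kappa+1)=1+2c_2$ with $c_2>0$, and take $B:=C_1/c_2$. For large $L$, the
right-hand side is then at most $v_j(x,t)$. Increasing $L$ further, we also have
$C^{-1}w_j\le v_j\le Cw_j$ on $\cD^+$.

Start the chain at $(x,t)\in\cD$ and let $\sigma$ be its exit time from $\cD$. Along the
chain stopped at $\sigma$, each $v_j$ is a positive supermartingale. Since $w_0$ is
bounded on $\cD^+$, $\Phi$ is a bounded martingale. On $\{\sigma=\infty\}$ we have
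$t_n>Lh$ for all $n$, while $x_n\to0$ a.s.\ because $\beta<0$. Hence
$\Phi(x_n,t_n)\to0$ on this event. Therefore
\[ |\Phi(x,t)|\le\E\big[|\Phi(x_\sigma,t_\sigma)|;\,\sigma<\infty\big]
\le C\sum_ja_j\,\E\big[v_j(x_\sigma,t_\sigma);\,\sigma<\infty\big]
\le C\sum_ja_jv_j(x,t). \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}

For $j\le k+1$, the function $\bar F_j:=\partial_t^j\bar F$ is continuous and harmonic.
It satisfies $\bar F_j(ax,at)=a^{-j}\bar F_j(x,t)$ for $a>0$. Fix $L$ as in
Lemma \ref{maximum}, and let $\Delta_h$ be the forward difference in $t$ with step $h$.
At a point of $\cD^+\setminus\cD$ we have $(k+1)h\le t$, and either $t\le Lh$ or
$t\le L|x|$.

\emph{Bounds.} Let $1\le j\le k+1$ and $\Phi:=h^{-j}\Delta_h^j\bar F$. Then $\Phi$ is
harmonic and $|\Phi|\le Ch^{-j}w_0$ for $t>0$. Consider a point of $\cD^+\setminus\cD$.
If $t\le Lh$, the last bound gives $|\Phi|\le Cw_j$. If $t\le L|x|$, we use that
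$\bar F_j$ is bounded on $S\times[0,2L]$ and obtain
\[ |\Phi(x,t)|\le\sup_{t\le s\le2t}|\bar F_j(x,s)|\le C|x|^{-j}\le Cw_j(x,t). \]
The constants do not depend on $h$. We apply Lemma \ref{maximum} and let $h\to0$. This
gives
\begin{equation}\label{bound}
|\bar F_j|\le Cw_j
\end{equation}
for $t>L|x|$. For $0<t\le L|x|$, the same bound follows from continuity and homogeneity.

\emph{Equicontinuity.} Let $\Phi:=\Delta_h\bar F_{k+1}$ and $\eta>0$. By \eqref{bound},
$\Phi/w_0$ is bounded on $\cD^+$. Consider again a point of $\cD^+\setminus\cD$. If
$t\le Lh$, then $|\Phi|\le Cw_{k+1}\le Chw_{k+2}$. If $t\le L|x|$, uniform continuity of
$\bar F_{k+1}$ on $S\times[0,2L]$ gives
\[ |\Phi(x,t)|\le|x|^{-k-1}\big(\eta+C_\eta h/|x|\big). \]
In both cases $|\Phi|\le C\eta w_{k+1}+C_\eta hw_{k+2}$, with $C$ independent of $\eta$.
By Lemma \ref{maximum}, a bound of this form holds on $\cD$. Taking $h=\eps t$, we get
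\[ t^{\kappa+k+1}\,|\bar F_{k+1}(x,t+\eps t)-\bar F_{k+1}(x,t)|\le C\eta+C_\eta\eps
\qquad(x\in S,\ t>L,\ 0<\eps<1/L). \]

\emph{Convergence.} By this estimate and \eqref{bound}, the functions
$s\mapsto t^\kappa\bar F(x,ts)$, with $x\in S$ and $t>L$, form a relatively compact subset
of $C^{k+1}[1,2]$. By \eqref{Kesten}, their only possible limit as $t\to\infty$ and
$x\to x_0$ is $K(x_0)s^{-\kappa}$. Since $f_x^{(j)}=-\bar F_{j+1}(x,\cdot)$, evaluation of
the derivatives at $s=1$ gives \eqref{local}, uniformly in $x$. \qed

\subsection{Proof of Corollary \ref{finite}}

The first step is familiar from the theory of self-affine tiles \cite{LW}. Condition on
the sequence $(M_n,Q_n')_{n\ge1}$, and put $R_D:=\sum_{n\ge1}\Pi_{n-1}D_n$. Let
$z\in\Z^d\setminus\{0\}$ be a row vector. If $z\Pi_{n-1}\in m\Z^d$, then $z\Pi_n$ is again
a nonzero integer vector. Since $z\Pi_n\to0$, there is an $n$ with
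$z\Pi_{n-1}\in\Z^d\setminus m\Z^d$. For this $n$, the variable
$e^{2\pi iz\Pi_{n-1}D_n/m}$ has mean zero, and hence so has $e^{2\pi izR_D/m}$.

Thus $R_D$ is uniformly distributed modulo $m\Z^d$, and so it has a conditional density
$\chi\le1$. This density is supported in a ball of radius $CW$, where
$W:=\sum_{n\ge0}\|\Pi_n\|$. The conditional density $\chi_x$ of $xR_D$ is therefore at
most $CW^{d-1}$. The map $x\mapsto\chi_x$ is continuous from $S$ to $L^1(\R)$, as one
sees by approximating $\chi$ in $L^1$ by continuous functions of compact support.
Consequently $(\chi_x*\chi_x)(t)$ is jointly continuous in $(x,t)$ and bounded by
$CW^{d-1}$.

With $R':=\sum_{n\ge1}\Pi_{n-1}Q_n'$, the variable $xR$ has the density
\[ f_x(t)=\eps^{-1}\,\E\big[(\chi_x*\chi_x)\big((t-xR')/\eps\big)\big]. \]
For $d\ge2$ we have $\varrho(d-1)<1$, hence $\E W^{d-1}<\infty$. For $d=1$ this moment
equals one. By dominated convergence, $f_x(t)$ is jointly continuous, and
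Theorem \ref{transfer} applies with $k=0$. \qed

\section{Proof of Theorem \ref{main}: Assertions (a) and (b)}\label{sec:ab}

Let $H^s$, $s\in\R$, be the $L^2$-Sobolev spaces on $\R^d$. By (A1), $T$ is bounded on
each of them. By Proposition \ref{smoothing} and Lemma \ref{Lie}(i),
\[ \|T^nF(\cdot+q)-T^nF\|_{L^2}\le C|q|^\eps\|F\|_{L^2}\qquad(q\in\R^d). \]
So $T^n$ maps $L^2$ boundedly into $H^{\eps/2}$. Interpolating with the bound on
$H^{2s}$, we conclude that
\begin{equation}\label{gain}
T^n:H^s\to H^{s+\eps/4}\quad\text{is bounded for every }s\in\R .
\end{equation}
The law of $R$ belongs to $H^{-d}$ and is fixed by $T$. It therefore has a density $f$ in
$\bigcap_sH^s\subset C^\infty$.

Put $\eta:=\min(1,\kappa/2)$, so that $\E|R|^\eta<\infty$ and $\varrho(\eta)<1$. By
\eqref{gain}, some power $T^N$ maps $H^{-d-1}$ boundedly into $L^2$. Moreover,
$\|\delta_y-\delta_{y'}\|_{H^{-d-1}}\le C|y-y'|^\eta$. Run the chain started at $y$ and a
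stationary chain with the same coefficients. This gives, for some $\vartheta_0<1$ and all
$l\ge0$,
\[ \|T^{N+l}\delta_y-f\|_{L^2}\le C\,\E\|\Pi_l\|^\eta\ \E|y-R|^\eta
\le C(1+|y|)\vartheta_0^l . \]
Every probability density $F$ satisfies, for all $t>0$,
\[ \|F-f\|_{L^1}=2\int(f-F)^+\le2\,\Prob(|R|>t)+Ct^{d/2}\|F-f\|_{L^2}. \]
Taking $F=T^{N+l}\delta_y$ and $t=\vartheta_0^{-l/d}$, we obtain the bound in (a).
Convergence in total variation from every starting point is equivalent to aperiodic
positive Harris recurrence. This proves (a).

The characteristic function $\varphi$ of $R$ is H\"older continuous of order $\eta$. Hence
\[ |\varphi(\xi)|^{2+d/\eta}\le C\int_{|\xi'-\xi|\le1}|\varphi(\xi')|^2\,d\xi' . \]
As $f\in\bigcap_sH^s$, it follows that $\varphi$ decays faster than any power. Therefore
\[ f_x(t)=\frac1{2\pi}\int_\R e^{-ist}\varphi(sx)\,ds \]
is a density of $xR$, and all its derivatives in $t$ are continuous on $S\times\R$.
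Theorem \ref{transfer} now gives (b). \qed

\section{Proof of Theorem \ref{main}: The density of $R$ at infinity}\label{sec:c}

It remains to prove (c). Put $f^{[t]}(y):=t^{\kappa+d}f(ty)$. By \eqref{vague}, the
measures $f^{[t]}(y)\,dy$ converge vaguely to $\Lambda$.

Suppose first that $G$ is not transitive. The orbits of a real algebraic group are
semialgebraic submanifolds, and an orbit of minimal dimension is closed. Such an orbit is
not all of projective space, which is connected, so its dimension is less than $d-1$.
Being closed and invariant, it contains the limit set. Thus $\Lambda$ is a nonzero
singular measure, and $f^{[t]}$ cannot converge in $L^1_{loc}$.

Now let $G$ be transitive. For $t\ge1$, let $T_t$ be the operator $T$ associated with
$(M,Q/t)$. Then $T_tf^{[t]}=f^{[t]}$, and the $T_t$ are uniformly bounded on each $H^s$.
The operator $T_t$ is conjugate to $T$ by a unitary dilation, and dilations commute with
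linear maps. Since the elements of $\fs$ have trace zero, Proposition \ref{smoothing} and
Lemma \ref{Lie}(ii) give
\begin{equation}\label{linear}
\|(T_t^nF)\circ e^A-T_t^nF\|_{L^2}\le C|A|^\eps\|F\|_{L^2}\qquad(A\in\fs),
\end{equation}
with $C$ independent of $t$.

Let $E\subset\R^d\setminus\{0\}$ be compact. By Lemma \ref{Lie}(ii), the map
$A\mapsto e^Ay$ is a submersion at $0\in\fs$ for each $y\in E$. Hence, for small
$\sigma>0$ and uniformly in $y\in E$, the image of the uniform distribution on
$\{|A|\le\sigma\}$ dominates $c\sigma^{-d}$ times Lebesgue measure on the ball of radius
$c\sigma$ around $y$. Squaring and averaging \eqref{linear}, we get for small $\sigma$
\[ \int_{|q|\le\sigma}\int_E|T_t^nF(y+q)-T_t^nF(y)|^2\,dy\,dq
\le C\sigma^{d+2\eps}\|F\|_{L^2}^2 . \]
For each $\chi\in C_c^\infty(\R^d\setminus\{0\})$, the operators $\chi T_t^n$ are
therefore uniformly bounded from $L^2$ to $H^{\eps/2}$. Interpolation as in \eqref{gain}
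yields
\begin{equation}\label{uniform}
\sup_{t\ge1}\|\chi T_t^n\|_{H^s\to H^{s+\eps/4}}<\infty\qquad(s\in\R).
\end{equation}

By (A1), for large $t$ the preimages of $\supp\chi$ under $n$ steps of the rescaled
recursion lie in a fixed compact subset of $\R^d\setminus\{0\}$. Choose
$\chi'\in C_c^\infty(\R^d\setminus\{0\})$ equal to one on this set. Then, for large $t$,
\[ \chi f^{[t]}=\chi T_t^n(\chi'f^{[t]}). \]
Consider the assertion that $\limsup_{t\to\infty}\|\chi f^{[t]}\|_{H^s}<\infty$ for every
$\chi\in C_c^\infty(\R^d\setminus\{0\})$. It holds for $s=-d$ by \eqref{vague}. By the
last identity and \eqref{uniform}, it passes from $s$ to $s+\eps/4$. So it holds for all
$s$.

By Sobolev embedding and the Arzel\`a--Ascoli theorem, every sequence $t_l\to\infty$ has
a subsequence along which $f^{[t_l]}$ converges locally uniformly on
$\R^d\setminus\{0\}$, with all derivatives. By \eqref{vague}, the limit is a continuous
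density of $\Lambda$, so it does not depend on the sequence. This proves \eqref{vector}.
\qed

\begin{thebibliography}{99}

\bibitem{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang, \emph{Absolutely continuous
convolutions and projections of fractal measures}, arXiv:2609.36035.

\bibitem{AM} G. Alsmeyer and S. Mentemeier, \emph{Tail behaviour of stationary solutions
of random difference equations: the case of regular matrices}, J. Difference Equ. Appl.
18 (2012), pp. 1305--1332.

\bibitem{BS} Y. Benoist and N. de Saxc\'e, \emph{Convolution in perfect Lie groups},
Math. Proc. Cambridge Philos. Soc. 161 (2016), pp. 31--45.

\bibitem{Bo} J. Bourgain, \emph{The discretized sum-product and projection theorems},
J. Anal. Math. 112 (2010), pp. 193--236.

\bibitem{BG} J. Bourgain and A. Gamburd, \emph{On the spectral gap for finitely-generated
subgroups of $SU(2)$}, Invent. Math. 171 (2008), pp. 83--121.

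\bibitem{BDH} D. Buraczewski, E. Damek and A. Hulanicki, \emph{Asymptotic behavior of
Poisson kernels on $NA$ groups}, Comm. Partial Differential Equations 31 (2006),
pp. 1547--1589.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput
and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999), pp. 981--1015.

\bibitem{Go} C.M. Goldie, \emph{Implicit renewal theory and tails of solutions of random
equations}, Ann. Appl. Probab. 1 (1991), pp. 126--166.

\bibitem{GL} Y. Guivarc'h and \'E. Le Page, \emph{Spectral gap properties for linear
random walks and Pareto's asymptotics for affine stochastic recursions}, Ann. Inst. Henri
Poincar\'e Probab. Stat. 52 (2016), pp. 503--574.

\bibitem{HS} W. He and N. de Saxc\'e, \emph{Sum-product for real Lie groups}, J. Eur.
Math. Soc. 23 (2021), pp. 2127--2151.

\bibitem{HoS} G. Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of
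Math. 57 (1953), pp. 591--603.

\bibitem{Ke} H. Kesten, \emph{Random difference equations and renewal theory for products
of random matrices}, Acta Math. 131 (1973), pp. 207--248.

\bibitem{LW} J.C. Lagarias and Y. Wang, \emph{Integral self-affine tiles in $\R^n$. I.
Standard and nonstandard digit sets}, J. London Math. Soc. 54 (1996), pp. 161--179.

\bibitem{LP} \'E. Le Page, \emph{Th\'eor\`emes de renouvellement pour les produits de
matrices al\'eatoires. \'Equations aux diff\'erences al\'eatoires}, S\'eminaires de
probabilit\'es Rennes 1983, Univ. Rennes I, 1983.

\bibitem{Ma} H.B. Mann, \emph{A proof of the fundamental theorem on the density of sums
of sets of positive integers}, Ann. of Math. 43 (1942), pp. 523--527.

\bibitem{OSS} T. Orponen, N. de Saxc\'e and P. Shmerkin, \emph{On the Fourier decay of
multiplicative convolutions}, arXiv:2309.03068.

\bibitem{PS} P. Patie and M. Savov, \emph{Bernstein-gamma functions and exponential
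functionals of L\'evy processes}, Electron. J. Probab. 23 (2018), paper no. 75.

\end{thebibliography}
\end{document}
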